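# A short proof of the $k^{3/2}$ bound for row-private symmetric cone programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and Zhang gave a polynomial-time differentially private algorithm for symmetric cone feasibility in dimension $k$ that violates $\widetilde O(k^{3/2}\sqrt L/\varepsilon)$ constraints, where $L$ is the logarithm of the scale-to-slack ratio. We give a short proof of this theorem, with smaller logarithmic factors. The algorithm is an ellipsoid method with a single loop. Each round releases a noisy mean and second moment of the violated constraints, and the algorithm halts when the ellipsoid fails to shrink. The analysis rests on one determinant estimate and one Gaussian integral.

## 1. The theorem

Let $K\subseteq\mathbb R^k$ be the symmetric cone of a Euclidean Jordan algebra of dimension $k$ and rank $r$, with the trace inner product. Examples are the nonnegative orthant, the Lorentz cone and the positive semidefinite cone.

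The cone is public and has a *separation oracle*. Given $x$, the oracle either confirms $x\in K$ or returns $c$ with $\langle c,z-x\rangle<0$ for all $z\in K$. (The oracle in [CZ] returns $h\in K^*$ with $\langle h,x\rangle<0$. Take $c=-h$.)

The private input is a list of rows $(a_i,b_i)\in\mathbb R^k\times\mathbb R$, $i\in[m]$. Two lists are *neighbors* if they differ by the insertion of one row. An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-private* if
$$\Pr[\mathcal M(D)\in S]\le e^\varepsilon\Pr[\mathcal M(D')\in S]+\delta$$
for all neighbors $D,D'$ and all events $S$.

Fix public numbers $U>0$, $R\ge1$ and $\eta\in(0,U]$. A point $x$ *violates* row $i$ if $\langle a_i,x\rangle>b_i+\eta$. The input is *$R$-feasible* if $\|a_i\|,|b_i|\le U$ for all $i$, and some $x^\star\in K$ with $\|x^\star\|\le R$ satisfies $\langle a_i,x^\star\rangle\le b_i$ for all $i$.

**Theorem.** *Let $\varepsilon,\delta,\beta\in(0,1)$ and $L=\ln(16UR\sqrt r/\eta)$. There is an algorithm with the following properties.*

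*(a) On all inputs it is $(\varepsilon,\delta)$-private and outputs a point of $K$. It uses $O(k^2L)$ oracle calls and $O((m+k)k^4L)$ other operations.*

*(b) On every $R$-feasible input, with probability at least $1-\beta$, the number of rows violated by its output is*
$$O\!\left(\frac{k^{3/2}}{\varepsilon}\sqrt{L\,\ln\frac e\delta\,\ln\frac{kL}{\beta}}\right).$$

As in [CZ], running time is measured in real arithmetic, with exact oracle answers and exact Gaussian samples. Since $L=\Theta(\log(2+UR\sqrt r/\eta))$, the theorem contains the main theorem of Chu and Zhang [CZ, Theorems 4.1 and B.2].

### Previous results

Hsu, Roth, Roughgarden and Ullman [HRRU] introduced this privacy model for linear programs. Their bound is polynomial in $1/\eta$, as is that of Song, Xue and Zhang [SXZ] for covering programs over symmetric cones.

For linear programs with positive margin, Kaplan, Mansour, Moran, Stemmer and Tur [KMMST] obtained polylogarithmic dependence on the margin, with dimension factor $k^5$. Ene, Nguyen, Nguyen and Vladu [ENNV] improved this factor to $k^2$.

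Chu and Zhang [CZ] reached $k^{3/2}$ for all symmetric cones. To our knowledge this is the best known polynomial-time bound, and theirs is its only previous proof. They also prove a separate lower bound of order at least $k/\varepsilon$, which we do not revisit.

### What is new

The algorithm and its analysis are new, and no result of [CZ] is used. The three papers [KMMST, ENNV, CZ] all privatize a rescaled perceptron. We privatize the ellipsoid method instead, which removes most of the steps.

| | Proof in [CZ] | This proof |
|---|---|---|
| Setup | Homogenization, a mixed-margin theorem, auxiliary rows | A ball of solutions |
| Algorithm | Epochs, each with a perceptron phase and a randomized rescaling phase | One loop with one update rule |
| Privacy | Three kinds of release, heterogeneous composition, a coupling to a clipped surrogate | One repeated Gaussian mechanism |
| Utility | Six lemmas | Two lemmas |

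The bound in (b) is also smaller than the violation threshold of [CZ] by a factor of order $\log^{3/2}(kL/(\beta\delta))$.

### Ideas taken from elsewhere

The ellipsoid method is due to Shor, Yudin–Nemirovski and Khachiyan; see [GLS]. Noisy averages of violated rows are used in [KMMST, ENNV, CZ]. Rescaling by a second-moment matrix of normalized rows appears, without noise, in [HR, DVZ]. Noisy second moments are used for private John ellipsoids in [MOS].

From [CZ] we take the shift of $x^\star$ in the direction of the identity element. We also take their insight that noise need only be controlled along a typical solution. Lemma 2 is an exponential drift argument in the style of Hajek [H].

## 2. Two standard facts

**Fact A (composition of Gaussian mechanisms** [BS, Proposition 1.3, Lemmas 2.3 and 2.5]**).** *Suppose an algorithm accesses its input only through at most $T$ adaptively chosen vector-valued queries. Suppose each query changes by at most $\Delta$ in Euclidean norm between neighbors, and is answered with independent $N(0,1/\lambda)$ noise in each coordinate. Put $\kappa=\lambda T\Delta^2/2$. Then the algorithm is $(\kappa+2\sqrt{\kappa\ln(1/\delta)},\,\delta)$-private.*

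The cited results compare one fixed pair of inputs, so they hold for any neighbor relation.

**Fact B (spectral theorem** [FK, Chapter III]**).** *Let $\mathbf e$ be the identity of the Jordan algebra. Every $y\in\mathbb R^k$ can be written as $\sum_{j=1}^r y_jq_j$, where the $y_j$ are real and $q_1,\dots,q_r\in K$ are orthonormal with $\sum_jq_j=\mathbf e$.*

We also use the tail bound $\Pr[N(0,\sigma^2)>t]\le e^{-t^2/(2\sigma^2)}$ for $t\ge 0$, and the inequality
$$\ln(1+s)\ge s-s^2\qquad(s\ge-\tfrac12).\tag{1}$$
We write $\mathbb B$ for the closed unit ball and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm.

## 3. The algorithm

Set
$$\alpha=\frac1{50k},\qquad \gamma=4\alpha^2,\qquad T=\lceil200k^2L\rceil,$$
$$\lambda=8k\ln\frac{6k^2T}\beta,\qquad \nu=\left\lceil\frac6\varepsilon\sqrt{\lambda T\ln\frac e\delta}\,\right\rceil .$$
The number $\nu$ has the order stated in (b). By (1), $\ln(1-\gamma)\ge-2\gamma$.

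The algorithm maintains an affine map $\phi(z)=W(z-x)$. This map describes the ellipsoid $\{z:\|\phi(z)\|\le1\}$ with center $x$. Start with $\phi(z)=z/(4R)$, and perform the following round at most $T$ times.

1. **Collect cuts.** If $x\notin K$, let $c_1,\dots,c_\nu$ all equal the vector returned by the oracle. If $x\in K$, let them be the vectors $a_i$ of the first $\nu$ rows that $x$ violates, padded with zeros if there are fewer than $\nu$ such rows. Put
$$u_j=\frac{W^{-\top}c_j}{\|W^{-\top}c_j\|},\qquad\text{with } u_j=0\text{ if }c_j=0.$$

2. **Release two moments.** Compute
$$C=\frac1\nu\sum_{j=1}^\nu u_ju_j^\top+Z,\qquad g=\frac1\nu\sum_{j=1}^\nu u_j+\zeta,$$
where all $k^2+k$ entries of $Z$ and $\zeta$ are fresh independent $N(0,1/\lambda)$ variables. The matrix $Z$ is not symmetrized.

3. **Update or halt.** Define
$$\phi'(z)=(1-\gamma)\bigl(\phi(z)+\alpha C\phi(z)+\alpha g\bigr).$$
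Its linear part is $MW$, where $M=(1-\gamma)(I+\alpha C)$. If $|\det M|\ge e^{\alpha/4}$, replace $\phi$ by $\phi'$. Otherwise halt.

If the algorithm halts at a center $x\in K$, it outputs $x$. In every other case it outputs $0$, which lies in $K$.

An accepted update keeps $W$ invertible, so the next center, the zero of $\phi'$, is well defined. It also multiplies the volume of the ellipsoid by $1/|\det M|\le e^{-\alpha/4}$.

## 4. Proof of (a)

The output lies in $K$ by construction. A round takes one oracle call and $O(mk^2+k^3)$ operations, since padding zeros and repeated oracle cuts need not be listed.

The rows are accessed only through the releases $(C,g)$, and the earlier releases determine $W$ and $x$. For fixed $W$ and $x$, inserting a row replaces at most one element of the multiset $\{u_1,\dots,u_\nu\}$. Each pair $(u_ju_j^\top,u_j)$ has Euclidean norm at most $\sqrt2$. So Fact A applies with $\Delta=2\sqrt2/\nu$, and
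$$\kappa=\frac{4\lambda T}{\nu^2}\le\frac{\varepsilon^2}{9\ln(e/\delta)},\qquad \kappa+2\sqrt{\kappa\ln(1/\delta)}\le\frac\varepsilon9+\frac{2\varepsilon}3<\varepsilon .\qquad\blacksquare$$

## 5. Proof of (b)

Fix an $R$-feasible input. We show that the ellipsoid keeps shrinking while its center is unacceptable, and that it is unlikely to lose any given solution. Since the solutions contain a ball, the shrinking cannot go on for $T$ rounds.

### A ball of solutions

By Fact B, $\|\mathbf e\|=\sqrt r$. If $\|y\|\le1$, then every $|y_j|\le1$, so $\mathbf e+y=\sum_j(1+y_j)q_j\in K$. Hence the ball
$$F=x^\star+\rho(\mathbf e+\mathbb B),\qquad\rho=\frac\eta{2U\sqrt r}=8Re^{-L},$$
lies in $K$. Every $z\in F$ has $\|z-x^\star\|\le\rho(\sqrt r+1)\le\eta/U\le R$. Therefore $z$ violates no row, and $\|z\|\le2R$.

It follows that every cut $c_j$, other than a padding zero, satisfies $\langle c_j,z-x\rangle<0$ for all $z\in F$. In particular it is nonzero. Since $\langle W^{-\top}c_j,\phi(z)\rangle=\langle c_j,z-x\rangle$, in every round
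$$\langle u_j,\phi(z)\rangle\le0\qquad\text{for all }j\text{ and all }z\in F.\tag2$$

Call a round *full* if it uses no padding. In a full round all the $u_j$ are unit vectors. In any other round, $x$ lies in $K$ and violates fewer than $\nu$ rows.

### Full rounds shrink the ellipsoid

**Lemma 1.** *Conditionally on the past, a full round halts with probability at most $\beta/(2T)$.*

*Proof.* The entries of $Z$ are $N(0,1/\lambda)$ and its trace is $N(0,k/\lambda)$. So all entries have absolute value at most $k^{-1/2}$, and $\operatorname{tr}Z\ge-\frac12$, except with probability at most
$$2k^2e^{-\lambda/(2k)}+e^{-\lambda/(8k)}\le3k^2e^{-\lambda/(8k)}=\frac\beta{2T}.$$
Assume these bounds hold. The matrix $\frac1\nu\sum_ju_ju_j^\top$ has trace $1$ and Frobenius norm at most $1$. Thus $\operatorname{tr}C\ge\frac12$ and $\|C\|_{\mathrm F}\le1+\sqrt k\le2\sqrt k$.

Let $\mu_1,\dots,\mu_k\in\mathbb C$ be the eigenvalues of $\alpha C$. Unitary triangularization gives Schur's inequality
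$$\sum_i|\mu_i|^2\le\|\alpha C\|_{\mathrm F}^2\le k\gamma\le\tfrac14 .$$
Using $|1+\mu_i|\ge1+\operatorname{Re}\mu_i$ and (1), we obtain
$$\ln|\det M|\ge k\ln(1-\gamma)+\sum_i\bigl(\operatorname{Re}\mu_i-|\mu_i|^2\bigr)\ge\frac\alpha2-3k\gamma=\Bigl(\frac12-\frac{12}{50}\Bigr)\alpha>\frac\alpha4 .$$
So the round does not halt. $\square$

### A fixed solution stays inside

Let $\phi_0$ be the initial map. Let $\phi_t$ be the map $\phi'$ computed in round $t$, whether or not it is accepted. If the algorithm halted before round $t$, put $\phi_t=\phi_{t-1}$.

**Lemma 2.** *For each fixed $z\in F$, the probability that $\|\phi_t(z)\|>1$ for some $t\le T$ is at most $\beta/4$.*

*Proof.* Consider a round that starts with $w=\phi(z)\in\mathbb B$, and condition on the past. The noiseless part of $Cw+g$ is
$$h=\frac1\nu\sum_j\bigl(1+\langle u_j,w\rangle\bigr)u_j .$$
By (2) and $\|w\|\le 1$, each $\langle u_j,w\rangle$ lies in $[-1,0]$. So the coefficients $1+\langle u_j,w\rangle$ lie in $[0,1]$, which gives $\|h\|\le1$ and $\langle h,w\rangle\le0$. Therefore
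$$\|w+\alpha h\|^2\le\|w\|^2+\alpha^2=\|w\|^2+\gamma/4.\tag3$$

The noise $Zw+\zeta$ has independent centered Gaussian coordinates of variance $(\|w\|^2+1)/\lambda\le2/\lambda$. Hence $w'=\phi'(z)$ has law $N(v,s^2I)$, where
$$v=(1-\gamma)(w+\alpha h),\qquad 2\lambda s^2\le4\alpha^2=\gamma .$$
Completing the square in the Gaussian integral gives
$$\ln\mathbb E\,e^{\lambda\|w'\|^2}=-\frac k2\ln(1-2\lambda s^2)+\frac{\lambda\|v\|^2}{1-2\lambda s^2}\le\gamma k+(1-\gamma)\lambda\|w+\alpha h\|^2 .$$
By (3) and $k\le\lambda/4$, the right side is at most
$$\gamma\cdot\frac\lambda2+(1-\gamma)\cdot\lambda\|w\|^2\le\max\Bigl\{\frac\lambda2,\ \lambda\|w\|^2\Bigr\}.$$
Consequently
$$\mathbb E\,e^{\lambda\|w'\|^2}\le e^{\lambda\|w\|^2}+e^{\lambda/2}.\tag4$$

Let $\tau$ be the first $t$ with $\|\phi_t(z)\|>1$, or $\infty$ if there is none. Put $X_t=\exp(\lambda\|\phi_{\min(t,\tau)}(z)\|^2)$. Since $\|\phi_0(z)\|\le\frac12$, we have $X_0\le e^{\lambda/2}$.

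If round $t$ is executed and $\tau\ge t$, then (4) applies. Otherwise $X_t=X_{t-1}$. The first $t-1$ rounds determine which case occurs, so $\mathbb EX_t\le\mathbb EX_{t-1}+e^{\lambda/2}$. By Markov's inequality,
$$\Pr[\tau\le T]\le e^{-\lambda}\,\mathbb EX_T\le(T+1)e^{-\lambda/2}\le2T\Bigl(\frac\beta{6T}\Bigr)^4\le\frac\beta4 .\qquad\square$$

### Conclusion

Let $A$ be the event that all $T$ updates are accepted. We have $\alpha T/4\ge kL$. So on $A$ the final ellipsoid has volume at most
$$e^{-kL}(4R)^k\operatorname{vol}\mathbb B=(\rho/2)^k\operatorname{vol}\mathbb B\le\tfrac12\operatorname{vol}F,$$
and it misses at least half of $F$.

Draw $z$ uniformly from $F$, independently of the algorithm. Averaging Lemma 2 over $z$ gives
$$\tfrac12\Pr[A]\le\Pr\bigl[\|\phi_T(z)\|>1\bigr]\le\beta/4 .$$
Thus $\Pr[A]\le\beta/2$. By Lemma 1 and a union bound, the probability of halting in a full round is also at most $\beta/2$.

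With probability at least $1-\beta$, therefore, the algorithm halts in a round that is not full. It then outputs a point of $K$ that violates fewer than $\nu$ rows. $\blacksquare$

**Remark.** The Jordan structure and the slack were used only to find the ball $F$. Let $K$ be any closed convex set that contains $0$ and has a separation oracle. Suppose the points of $K\cap2R\mathbb B$ that violate no row contain a ball of publicly known radius $\rho$. Then the same proof gives the same guarantees with $L=\ln(8R/\rho)$, even when $\eta=0$.
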